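\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\mor}{\mathsf m}
\newcommand{\CC}{\mathcal C}
\newcommand{\vt}{\vartheta}

\title[Morse index for every exponent]{The Morse index of radial solutions of the H\'enon problem in the disk for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_p$ be a radial solution with $m$ nodal zones of $-\Delta u=|x|^\alpha|u|^{p-1}u$ in the unit disk, with zero boundary values. We prove that its Morse index is
\[(2+\alpha)\big(\CC(p)\,m^2+O(m)\big),\]
uniformly in $p>1$, $\alpha\ge0$ and $m\ge1$. The function $\CC$ is given by the first band of a Hill operator and increases strictly from $\pi^2/8$ to $2$. Above an absolute exponent $p_0$ we show that the index is nondecreasing in $p$, and we locate its jumps. For $\alpha=0$ and $m$ large, the formula $4m^2-m-2$ of Amadori, De Marchis and Ianni holds exactly when $p$ exceeds a threshold $4m/\delta+O(1)$, where $\delta\approx0.25$ is explicit.
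\end{abstract}
\maketitle

\section{Motivations and main results}

Let $B$ be the unit disk, $\alpha\ge0$ and $p>1$. For each $m\ge1$ the H\'enon problem
\begin{equation}\label{H}
-\Delta u=|x|^\alpha|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B
\end{equation}
has, up to sign, one radial solution $u_p$ with $m$ nodal zones. We study its Morse index $\mor(u_p)$, the number of negative Dirichlet eigenvalues of $-\Delta-p|x|^\alpha|u_p|^{p-1}$.

Lower bounds valid for all $p$ are in \cite{dSP,AG1,dSdS}. The index has been computed at the two ends of the range of $p$: near $p=1$ in \cite{Am}, and for large $p$ in \cite{DIP,AG2} when $m\le2$. The general result for large $p$ is due to Amadori, De Marchis and Ianni \cite{ADI}. It involves the constants $\theta_i$ of Ianni and Salda\~na \cite{IS}, which we write as $\theta_i=2k_i$:
\begin{equation}\label{k}
k_0=1,\qquad \log\frac{k_i-1}{k_{i-1}+1}=\frac1{k_i-1}+\frac1{k_{i-1}+1}.
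\end{equation}
One has $4i+1<k_i<4i+2$ for $i\ge1$. By \cite[Theorem 1.1]{ADI}, for $p$ above an unspecified threshold depending on $m$ and $\alpha$, the index equals
\begin{equation}\label{M}
\mathsf M(m,\alpha):=m+2\sum_{i=0}^{m-1}\Big\lceil\frac{2+\alpha}2k_i-1\Big\rceil ,
\end{equation}
provided that $\frac{2+\alpha}2k_i\notin\mathbb N$ for $1\le i\le m-1$. Otherwise it lies in an interval starting at $\mathsf M(m,\alpha)$. In particular it equals $4m^2-m-2$ when $\alpha=0$.

For a fixed $p$ these results say nothing when $m$ is large. Our first theorem covers all the parameters at once. Let $W$ be the solution of $W''+|W|^{p-1}W=0$ on $\mathbb R$ that vanishes at $0$ and $1$ and is positive in between. Let $\lambda_p(\vt)<0$ be the lowest eigenvalue of
\[-f''-p|W|^{p-1}f=\lambda f,\qquad f(\cdot+1)=e^{\mathrm i\vt}f,\]
and set
\begin{equation}\label{C}
\CC(p):=\frac2{\pi(p+3)}\int_0^\pi\sqrt{-\lambda_p(\vt)}\,d\vt .
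\end{equation}
Throughout the paper, $C$, $c$ and the constants implied in $O(\cdot)$ and $\asymp$ are \emph{absolute}.

\begin{theorem}\label{T1}
For all $p>1$, $\alpha\ge0$ and $m\ge1$,
\begin{equation}\label{law}
\big|\mor(u_p)-(2+\alpha)\,\CC(p)\,m^2\big|\le C(2+\alpha)\,m .
\end{equation}
Moreover $\CC'>0$ on $(1,\infty)$, $\CC(1^+)=\pi^2/8$ and $\CC(+\infty)=2$.
\end{theorem}

The value $4m^2-m-2$ shows that a remainder which is uniform in $p$ cannot be $o(m)$.

The second theorem describes how the value \eqref{M} is reached. Put $\eta_0=\frac12$ and, for $i\ge1$,
\begin{gather*}
g_i=\frac14\int_{-1}^1\log\frac{k_i^2+2k_iy+1}{k_i^2(1-y^2)}\,dy,\qquad
\eta_i=\eta_{i-1}+\frac{4k_i}{(k_i+1)^2}(g_i-\eta_{i-1}),\\
d_i=\frac{(k_i^2-1)^2}{2k_i^2}\Big(\log\frac{k_i+1}{k_i-1}+\eta_{i-1}-\eta_i\Big).
\end{gather*}
We shall see that $d_i>0$ and $d_i=4i+O(1)$. For $i\ge0$ let
\[\delta_i=k_i-\frac2{2+\alpha}\Big\lceil\frac{2+\alpha}2k_i-1\Big\rceil\in(0,1].\]

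\begin{theorem}\label{T2}
There are absolute constants $p_0>C>0$ with the following properties.
\begin{enumerate}
\item[(i)] For all $m$ and $\alpha$, $\mor(u_p)$ is nondecreasing on $[p_0,\infty)$ and equals $\mathsf M(m,\alpha)$ for large $p$.
\item[(ii)] If $p\ge\max\{p_0,C/\delta_0\}$, then $\mathsf F(p-C)\le\mor(u_p)\le\mathsf F(p+C)$, where
\[\mathsf F(q)=m+2\Big\lceil\frac\alpha2\Big\rceil+2\sum_{i=1}^{m-1}\Big\lceil\frac{2+\alpha}2\Big(k_i-\frac{d_i}q\Big)-1\Big\rceil .\]
\item[(iii)] For $m\ge m_0(\alpha)$, the set of all $p>1$ with $\mor(u_p)=\mathsf M(m,\alpha)$ is a half-line $(\bar p,\infty)$, and
\[\Big|\bar p-\max_{1\le i\le m-1}\frac{d_i}{\delta_i}\Big|\le C .\]
If $\alpha=0$, then $\bar p=\frac4\delta m+O(1)$, where $\delta=\lim_{i\to\infty}(k_i-4i-1)>0$.
\end{enumerate}
\end{theorem}

Numerically $\delta\approx0.25$, so for large $m$ the Lane--Emden formula starts to hold at about $p=16m$.

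Both theorems come from the negative singular eigenvalues of the linearized Lane--Emden operator, which we write as $-\kappa_i(p)^2$ with $0<\kappa_0<1<\kappa_1<\dots<\kappa_{m-1}$ (see Section \ref{S3}). By \cite[Theorem 1.2]{ADI}, $\kappa_i(p)\to k_i$ as $p\to\infty$ for fixed $m$. We obtain the next term, uniformly in $m$ and at the level of derivatives.

\begin{theorem}\label{T3}
For $p\ge p_0$ and all $m$ we have $\kappa_0'(p)>0$, $\kappa_0(p)=1+O(1/p)$ and
\[\kappa_i'(p)=\frac{d_i}{p^2}\big(1+O(1/p)\big),\qquad i=1,\dots,m-1 .\]
\end{theorem}

We do not compute $p_0$, and we do not prove exact monotonicity of the index on $(1,p_0)$. There Theorem \ref{T1} gives monotonicity up to the remainder in \eqref{law}.

For Theorem \ref{T1} we view the linearized operator as a slowly varying perturbation of a periodic one. Counting eigenvalues of such operators by the quasimomentum is a known idea, see \cite{Sc,Ma}, and so is summation by parts in Pr\"ufer variables, see \cite{KLS}. Here the estimates must be uniform, although the first gap closes as $p\to1$ and the first band collapses as $p\to\infty$. Theorem \ref{T3} rests on an exact formula for the derivative of the solution in $p$ at fixed phase, combined with a classical Darboux transformation.

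\tableofcontents

\section{Uniform estimates for the Lane--Emden problem}

Let $v(t)$ be the value at $|x|=e^t$ of the entire radial solution of $-\Delta u=|u|^{p-1}u$ with $u(0)=1$, so that $v''+e^{2t}|v|^{p-1}v=0$. Let $T_1<T_2<\cdots$ be its zeros, $T_0=-\infty$ and $I_j=(T_j,T_{j+1})$. For $j\ge1$ let $s_j$ be the critical point of $v$ in $I_j$. We set
\[a=\frac2{p+1},\qquad b=1-a,\qquad V=pe^{2t}|v|^{p-1}.\]
From \cite{IS} (see \cite[Lemma 2.1]{ADI}) we use that
\begin{equation}\label{IS}
V(s_j)\to2(k_j^2-1)\quad\text{as }p\to\infty,\text{ for each }j\ge1 .
\end{equation}

\subsection{Polar coordinates}
Define $\Omega=a^{-1/2}e^t|v|^{(p-1)/2}$, and define $H$ and $\phi$ by
\[v'=\sqrt{2H}\cos\phi,\qquad a\Omega v=\sqrt{2H}\sin\phi,\qquad\phi(-\infty)=\pi/2 .\]
Write $S=|\sin\phi|$ and $\omega=\phi'$. Then $V=(1+b)\Omega^2$ and
\begin{equation}\label{polar}
\omega=\Omega+\sin\phi\cos\phi,\qquad\Omega'=\Omega(1+b\Omega\cot\phi),\qquad H'=2HS^2 .
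\end{equation}
The function $\rho=\Omega S^{-b}=a^{-(1+b)/2}e^{at}(2H)^{b/2}$ satisfies $\rho'=\rho(1-b\cos^2\phi)$. Put
\[L=\int_0^\pi S^{-b}d\phi,\qquad
\gamma=\int_0^\pi(1-b\cos^2\phi)S^{-b}d\phi=\frac{2a}{1+a}L=2\int_0^\pi S^{2-b}d\phi\in(\pi,4).\]

\begin{lemma}\label{Lrho}
For all $p>1$ we have $\Omega/2\le\omega\le2\Omega$ and $\phi(T_j)=j\pi$. On $I_j$, $j\ge1$, we have $\rho\ge\pi/2$ and $\rho=\gamma j+O(1)$.
\end{lemma}
\begin{proof}
Since $2H\omega=\Omega(2H+avv')$ and $(H+avv')'=av'^2$, we get $\omega\ge\Omega/2$. So $\phi$ increases, and
\begin{equation}\label{rho}
\frac{d\rho}{d\phi}=\frac\Omega\omega(1-b\cos^2\phi)S^{-b},\qquad
\frac\omega\Omega=1+\frac{\sin\phi\cos\phi}{\rho S^b}.
\end{equation}
On $I_0$ we have $\omega\le\Omega$, hence $\gamma/2\le\rho(T_1)\le\gamma$. Afterwards $\omega/\Omega\le1+1/\rho\le2$, so $\rho\asymp j$ on $I_j$. Expand $\Omega/\omega$ on $I_j$ to first order in $1/\rho(T_j)$. The first order term is odd in $\phi$ and integrates to zero. Thus $\rho(T_{j+1})-\rho(T_j)=\gamma+O(j^{-2})$.
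\end{proof}

\subsection{Dependence on the exponent}
Let $p>3$. Away from the zeros of $v$, let $\xi=\partial_bt$ and $\ell=\partial_b\log\Omega$, both derivatives being taken \emph{at fixed $\phi$}. Set
\[\eta(t)=\frac1{H(t)}\int_{-\infty}^t|\log S|\,dH,\qquad N=\log S+\eta .\]

\begin{lemma}\label{LN}
The function $\xi$ extends continuously, with $\xi(T_j)=\partial_bT_j$. Moreover $0\le\eta\le C$ and
\begin{equation}\label{N}
\ell=N\,\frac\Omega\omega,\qquad\xi'=-N\,\frac{\Omega^2}{\omega^2}.
\end{equation}
\end{lemma}
\begin{proof}
Near $T_j$ the function $\log|\tan\phi|-\frac1a\log|v|$ is $C^1$ in $(t,b)$. Differentiating it at fixed $\phi$ gives $\xi=-\partial_bv/v'+O_{p,j}(|v\log|v||)$, which proves the first claim. The expansion $v=1-e^{2t}/4+\cdots$ shows that $\xi$ and $\ell$ are bounded at $-\infty$.

Differentiate $dt/d\phi$ and $d\log\Omega/d\phi$ in $b$. By \eqref{polar},
\begin{equation}\label{ell}
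\xi'=-\ell\,\frac\Omega\omega,\qquad\ell'=\Omega\cot\phi-\ell\,\frac\Omega\omega(1-b\cos^2\phi).
\end{equation}
Also $(\log\frac\omega\Omega)'=\frac\Omega\omega(1-b\cos^2\phi)-2S^2$. Therefore $(H\ell\omega/\Omega)'=H(\log S)'$ in each $I_j$. The difference $\ell\omega/\Omega-\log S$ is continuous at $T_j$, because $\ell=\log S+\partial_b\log\rho$ and $\omega/\Omega=1+O(S^a)$. Integrating from $-\infty$ gives \eqref{N}.

For $\phi\le3\pi/4$ we have $|\log S|\le1$. For $\phi\ge3\pi/4$ we have $d\log H\asymp S^{2-b}d\phi/\phi$, so the $dH$-mean of $|\log S|$ over each zone is bounded, and so is $H(T_{j+1})/H(T_j)$ for $j\ge1$. Hence $\eta\le C$.
\end{proof}

\subsection{The bubbles}
\begin{lemma}\label{Lb}
Let $a$ be small and $j\ge0$. Then $\Omega$ has a unique critical point $t_j\in I_j$. The maxima $h_j=\Omega(t_j)\ge1$ increase with $j$, and $h_j=k_j(1+O(a))$. In the variable $x=h_j(t-t_j)$ the zone $I_j$ contains $\{|x|\le c/a\}$, and
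\begin{equation}\label{prof}
|\Omega/h_j-\sech x|\le Cae^{-c|x|}\ \text{ in }I_j,\qquad\int_{I_j}|N|\,dt\le\frac C{a^2h_j}.
\end{equation}
If $j\ge1$, then $|x|\le C/a$ in $I_j$ and $|x(s_j)|\le1$, and for $|x|\le c/a$
\begin{equation}\label{prof2}
\frac\Omega\omega=\frac R{k(k+y)}+O(a(1+|x|)),\qquad N=N_j+O(a(1+x^2)).
\end{equation}
Here $k=k_j$, $y=\tanh x$, $R=k^2+2ky+1$, $S_j^2=k^2(1-y^2)/R$ and
\[N_j=\log S_j+\frac1R\Big((k-1)^2\eta_{j-1}-2k\int_{-1}^y\log S_j\,dy\Big).\]
\end{lemma}
\begin{proof}
The function $U=\Omega\cot\phi=v'/(av)$ satisfies $U'=-\Omega^2-aU^2$, so $\log\Omega$ is strictly concave in $I_j$. The maxima increase because $\Omega=\rho S^b$, and $\omega\ge\Omega/2$ gives $\Omega\ge1$ at $\phi=3\pi/4$. With $h=h_j$, $\hat\Omega=\Omega/h$ and $Y=-(1+bU)/h$ we have
\[\hat\Omega_x=-Y\hat\Omega,\quad Y_x=b\hat\Omega^2+\tfrac ab(Y+\tfrac1h)^2,\quad
(Y^2+b\hat\Omega^2)_x=\tfrac{2a}bY(Y+\tfrac1h)^2 .\]
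Hence, for $|x|\le c/a$,
\begin{equation}\label{en}
Y^2+b\hat\Omega^2=1+O(a(1+|x|)),
\end{equation}
and $Y_x=1-Y^2+O(a(1+|x|))$. Since $Y$ has the sign of $x$, it follows that $Y=\tanh x+O(a(1+|x|))$ and $\log\hat\Omega=\log\sech x+O(a(1+x^2))$. Together with concavity this gives the first part of \eqref{prof}.

Let $j\ge1$. At $s_j$ we have $Y=-1/h\ge-2/\pi$, so $|x(s_j)|\le1$, and \eqref{en} gives $h^2=(1+\Omega(s_j)^2)(1+O(a))$. By Lemma \ref{LN}, $\partial_b\log\Omega(s_j)=\eta(s_j)=O(1)$. So \eqref{IS} yields $h=k_j(1+O(a))$. For $j=0$ and $x\le0$ we have $S\ge c$, and $\omega\ge\Omega/2$ gives $|U|\le C\Omega^2$. Integrating $(Y^2+b\hat\Omega^2)_x$ over $(-\infty,0)$ we find $h=1+O(a)$. On that half-line $|N|\le|\log S|\le C\Omega^2$. Everywhere else $dt\asymp S^{-b}d\phi/h_j$, which gives the bounds on $|x|$ and on $\int|N|$.

It remains to estimate $\eta$. We have $dH=a^2v^2\Omega^2dt$, with $v/v(t_j)=1+O(a(1+|x|))$ in $I_j$. The function $\Omega^2\log S=-\frac12\Omega^2\log(1+U^2/\Omega^2)$ is homogeneous of degree two in $(\Omega,U)$, with gradient $O(\sqrt\Omega)$ on bounded sets. It is also $O(h\Omega)$ in all of $I_j$. Therefore
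\[\Omega^2\log S=h^2\big(\sech^2x\,\log S_j+O(ae^{-c|x|})\big)\quad\text{in }I_j,\ j\ge0 .\]
So the $dH$-mean of $|\log S|$ over $I_j$ is $g_j+O(a)$, where $g_0=\frac12$. Starting from $2H(t_j)=a^2v(t_j)^2(h^2+b^{-2})$ we also get
\[2H=a^2v(t_j)^2\big(R+O(ak^2)\big),\qquad1-\frac{H(T_j)}{H(T_{j+1})}=w_j(1+O(a)),\]
where $w_j=4k_j/(k_j+1)^2$; for the second formula one integrates $dH$ over $I_j$. Thus $\varepsilon_j=|\eta(T_{j+1})-\eta_j|$ satisfies $\varepsilon_0\le Ca$ and $\varepsilon_j\le(1-w_j)\varepsilon_{j-1}+Caw_j$. Hence $\varepsilon_j\le Ca$ for all $j$. Now \eqref{prof2} follows from $S^2=\Omega^2/(\Omega^2+U^2)$ and $\omega/\Omega=1+U/(\Omega^2+U^2)$, since $R\ge k^2/2$ when $j\ge1$.
\end{proof}

\begin{lemma}\label{Ld}
For $i\ge1$ we have $d_i>0$, $d_i=k_i+O(1)$ and $k_i=4i+1+\delta+O(1/i)$, with $\delta>0$.
\end{lemma}
\begin{proof}
Expanding the logarithm, $g_i=1-\log2+\sum_{n\ge1}\frac{k_i^{-2n}}{2n(4n^2-1)}$. So $g_i$ decreases, hence so does $\eta_i$, and $d_i>0$. Since $1-w_i=1-1/i+O(i^{-2})$, the recursion gives $\eta_i=1-\log2+O(1/i)$. Then $\eta_{i-1}-\eta_i=O(i^{-2})$ and $d_i=k_i+O(1)$. If $2\tau_i$ is the common value of the two sides in \eqref{k}, then $k_i-k_{i-1}-4=\sinh(2\tau_i)/\tau_i-2$. This is positive and $O(i^{-2})$.
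\end{proof}

\section{Reduction to the singular eigenvalues}\label{S3}

In the variable $t$, the singular Sturm--Liouville problem of \cite{AG1,ADI} reads
\begin{equation}\label{SL}
\psi''=(\kappa^2-V)\psi,\qquad\psi\in H^1_0(-\infty,T_m).
\end{equation}
We use the following facts, valid for all $p>1$ and $m\ge1$ (\cite{AG1}, \cite[Sections 3 and 6]{ADI}). Problem \eqref{SL} has a nontrivial solution for exactly $m$ positive values $\kappa_0<1<\kappa_1<\dots<\kappa_{m-1}$, all simple, and
\begin{equation}\label{morse}
\mor(u_p)=m+2\sum_{i=0}^{m-1}\Big\lceil\frac{2+\alpha}2\kappa_i(p)-1\Big\rceil .
\end{equation}

The function $z=e^{-t}v'$ solves the equation in \eqref{SL} with $\kappa=1$. For a solution $\psi$ of that equation set
\[K=\kappa^2-1,\qquad P=-z'/z=1+\Omega\tan\phi,\qquad\chi=\psi'+P\psi .\]
Away from the points $s_j$,
\begin{equation}\label{dirac}
\chi'=P\chi+K\psi,\qquad(z\chi)'=Kz\psi,\qquad(\psi\chi)'=\chi^2+K\psi^2 .
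\end{equation}

\begin{proposition}\label{Pvar}
Let $p>3$ and let $\psi$ solve \eqref{SL} with $\int\psi^2=1$. Then $\partial_b\kappa^2=\int_{-\infty}^{T_m}\mathcal D\,dt$, where
\begin{align}
\mathcal D&=(\Omega^2+2\ell V)\psi^2+\xi'\big(\psi'^2+(V-\kappa^2)\psi^2\big)\label{D1}\\
&=\xi'\big(\chi^2-2\cos^2\phi\,\psi\chi-K\psi^2\big)-\big(\xi'\omega\tan\phi\,\psi^2\big)' .\label{D2}
\end{align}
\end{proposition}
\begin{proof}
First order perturbation theory gives $\partial_b\kappa^2=\int\dot V\psi^2+\xi(T_m)\psi'(T_m)^2$, where $\dot V=\Omega^2+2\ell V-\xi V'$ is the derivative at fixed $t$. Since $V'\psi^2=(\psi'^2+(V-\kappa^2)\psi^2)'$, an integration by parts gives \eqref{D1}.

In \eqref{D1} and \eqref{D2} the coefficients of $\psi'^2$ and $\psi\psi'$ agree, because $P-\cos^2\phi=\omega\tan\phi$. For those of $\psi^2$, write $\xi'\omega\tan\phi=-\ell(P-1)$ and substitute \eqref{ell}, $P'=P^2+V-1$ and $VS^2=(1+b)(P-1)^2\cos^2\phi$.
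\end{proof}

\section{Distribution of the eigenvalues as $m\to+\infty$}

In this section $p>1$ is arbitrary.

\subsection{The limit Hill operator}
Let $s=\int_0^\phi S^{-b}d\phi$ and $q(s)=(1+b)S^{2b}$; primes on functions of $s$ denote $d/ds$. The potential $q$ is even and $L$-periodic. The function $w=S^a\operatorname{sgn}\sin\phi$ solves $w''+a|w|^{p-1}w=0$, and $q=pa|w|^{p-1}$. Hence
\begin{equation}\label{hill}
-f''-qf=Ef
\end{equation}
is the equation defining $\lambda_p$, rescaled by $L$. We use standard Floquet theory \cite{MW}.

The function $w'=a\cos\phi$ is the second Neumann eigenfunction on $(0,L)$, with eigenvalue $0$. Testing with $w$ shows that the first Dirichlet eigenvalue $E_1$ is negative. So the first band is $[E_0,E_1]$, where $E_0$ is the first Neumann eigenvalue, and the first gap is $(E_1,0)$. On the band we write the discriminant as $\Delta=2\cos\vt(E)$, and we put $E=-\mu^2$, $E_0=-\mu_0^2$ and $\sigma=\frac{E-E_0}{E_1-E_0}$. We extend $\vt$ by $0$ for $E\le E_0$ and by $\pi$ on $[E_1,0]$. Since $\gamma/L=4/(p+3)$,
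\begin{equation}\label{C2}
\CC(p)=\frac\gamma{2\pi}\int_0^\pi\mu\,d\vt=\frac\gamma{2\pi}\int_0^\infty\vt(-\mu^2)\,d\mu .
\end{equation}

Let $m_e(E)$ and $m_o(E)$ be the values of $f'/f$ at $L$ for the solutions that are even and odd about $L/2$. Inside the band $m_e<0<m_o$, and we set $Z=\sqrt{-m_em_o}$. Evaluating on these two solutions, one sees that one period acts on $(f,f'/Z)$ as the rotation by $\vt$, and that $\tan\frac\vt2=Z/m_o$.

\begin{lemma}\label{Lh}
We have $(2/3)^b\le\mu_0^2\le2$, and on the band
\begin{equation}\label{disc}
1\le\frac{2-\Delta}{4\sigma}\le e,\qquad\frac1e\le\frac{2+\Delta}{4(1-\sigma)E/E_0}\le1 .
\end{equation}
In particular $\pi-\vt(E)\le C|E|$ for all $E\le0$. For $n=1,2$, the $n$-th derivatives of $\log Z$ and $\log\tan\frac\vt2$ in $E$ are bounded by $C\operatorname{dist}(E,\{E_0,E_1\})^{-n}$.
\end{lemma}
\begin{proof}
Clearly $\mu_0^2\le\max q\le2$. Let $\mathcal I(r)=\int_0^\pi S^rd\phi$. The test function $1-b\cos^2\phi$ gives
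\[\mu_0^2\ge\frac{16-8b-3b^2+b^3}{16-8b-3b^2}\cdot\frac{\mathcal I(2+b)}{\mathcal I(2-b)} .\]
The function $(\log\mathcal I)'(r)=-\int_0^1\frac{u^r}{1+u}du$ is concave, so its mean over $[2-b,2+b]$ is at least its mean over $[1,3]$. Thus $\mathcal I(2+b)/\mathcal I(2-b)\ge(2/3)^b$.

Let $P_n$ and $A_n$, $n\ge1$, be the positive periodic and antiperiodic eigenvalues, so that $P_n<A_n$. Since $\Delta$ is entire of order $1/2$,
\[2-\Delta=4\sigma\prod\frac{P_n-E}{P_n-E_1},\qquad2+\Delta=4(1-\sigma)\frac E{E_0}\prod\frac{A_n-E}{A_n-E_0}.\]
The inequality $\Delta'(E_1)\le0$ says that $\sum(P_n-E_1)^{-1}\le(E_1-E_0)^{-1}$, and \eqref{disc} follows. As $1-\sigma\le E/E_0$, we get $\cos\frac\vt2\le E/E_0$.

Finally, $m_e$ and $m_o$ are nonreal for nonreal $E$. So $\log(-m_e)$ and $\log m_o$ extend holomorphically from the open band to both half-planes, with imaginary parts bounded by $\pi$. Interior estimates for harmonic functions give the last claim.
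\end{proof}

\subsection{Counting the eigenvalues}
By the \emph{index} of a quadratic form we mean the maximal dimension of a subspace on which it is negative. Cutting the interval at a point, or changing the boundary conditions, changes the index by $O(1)$. Given an interval $\mathcal J$ of integers and numbers $E(j)\le0$, consider
\begin{equation}\label{model}
\sum_{j\in\mathcal J}\int_{jL}^{(j+1)L}\big(f'^2-qf^2-E(j)f^2\big)\,ds .
\end{equation}
Its index is nondecreasing in each $E(j)$. For constant $E$ it is $\#\mathcal J\,\vt(E)/\pi+O(1)$.

\begin{lemma}\label{Lw}
Let $\mathcal J\subset[J,2J]$ and $\epsilon>0$. Suppose that $-E\asymp\epsilon$, $E'\asymp\epsilon/J$ and $E''=O(\epsilon/J^2)$ on $[J,2J]$. Then the index of \eqref{model} is $\frac1\pi\sum_{j\in\mathcal J}\vt(E(j))+O(1)$.
\end{lemma}
\begin{proof}
Where $E\le E_0$ or $E\ge E_1$, compare with constant values of $E$. So we may assume that all the $E(j)$ lie inside the band. Regard $\vt$ and $Z$ as functions of $j$, and let $d(j)$ be the distance to the ends of $\mathcal J$. By Lemma \ref{Lh},
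\begin{equation}\label{der}
|(\log Z)'|\le C/d,\qquad|(\log Z)''|\le C/d^2,\qquad|\vt'|\le C\sin\vt/d ,
\end{equation}
and $\sin^2\vt\asymp\epsilon\sigma(1-\sigma)$. We treat the left half of $\mathcal J$; the right half is analogous. There, $j\le j'$ implies $\sigma(j)\le\sigma(j')$ and $1-\sigma(j)\le C(1-\sigma(j'))$, hence $\sin\vt_j\le C\sin\vt_{j'}$.

Let $j_*$ be the last integer in this half with $d\sin\vt\le1$, and let $d_*=d(j_*)+1$. Up to $j_*$ we have $\sin\vt\le C/d_*$, so $\vt$ varies by $O(1/d_*)$. Comparison with constant values of $E$ settles this part.

For $j>j_*$ we have $\sin\vt_j\ge c/d_*$. Take a real solution $f$ of the equation associated with \eqref{model}, with Pr\"ufer angle $\tan\varphi_j=Z_jf(jL)/f'(jL)$. By Sturm's theorem the index is $1/\pi$ times the increment of $\varphi$, up to $O(1)$. With $\beta_j=\log(Z_{j+1}/Z_j)$,
\[\varphi_{j+1}=\varphi_j+\vt_j+\tfrac12\beta_j\sin2(\varphi_j+\vt_j)+O(d^{-2}).\]
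Setting $c_j=\cos(2\varphi_j+\vt_j)$, we deduce
\[2\sin\vt_j\,\sin2(\varphi_j+\vt_j)=c_j-c_{j+1}+O(1/d).\]
By \eqref{der}, $\beta_j/\sin\vt_j$ is $O(d_*/d)$ and its increments are $O(d_*/d^2)$. Since $\sum_{d\ge d_*}d_*/d^2\le2$, summation by parts gives $\sum\beta_j\sin2(\varphi_j+\vt_j)=O(1)$.
\end{proof}

\begin{proposition}\label{Pcount}
For all $p>1$, $m\ge1$ and $\kappa>0$,
\[\#\{i:\kappa_i>\kappa\}=\frac1\pi\sum_{j=1}^m\vt\Big(-\frac{\kappa^2}{\gamma^2j^2}\Big)+O\Big(1+\log^+\frac m\kappa\Big).\]
Both the left-hand side and the sum vanish for $\kappa\ge Cm$.
\end{proposition}
\begin{proof}
The left-hand side is the index of $\mathcal Q=\int(\psi'^2+(\kappa^2-V)\psi^2)dt$. On $I_j$ we have $V\le2\rho^2\le C(j+1)^2$; with $E_0\ge-2$ this gives the last claim. Let $J_0=\max\{j_0,\lfloor c\kappa\rfloor\}$, with $j_0$ a large constant and $c$ small. The zones $j<J_0$ contribute $O(1)$ to both sides. Split the others into $O(1+\log^+\frac m\kappa)$ blocks $\mathcal J\subset[J,2J]$. It suffices to show that the error on each block is $O(1)$.

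Put $f=\rho^{1/2}\psi$ and $E(j)=-\kappa^2/(\gamma j)^2$, and note that $\epsilon:=\kappa^2/J^2\le C$. By Lemma \ref{Lrho} and \eqref{rho}, $ds/dt=\rho\,\omega/\Omega=\gamma j(1+O(1/J))$ on $I_j$, and $|d\rho/ds|\le2$. So on the block $\mathcal Q$ equals \eqref{model} up to $O(1/J)\int(f'^2+f^2)ds$. Its index therefore lies between the indices of \eqref{model} for $E^\pm=E\pm C/J$.

Suppose that $\epsilon J$ exceeds a large constant. Then Lemma \ref{Lw} applies to $E^\pm$. Moreover $E^+(j)\le E^-(j+l)$ whenever $j,j+l\in\mathcal J$, for some $l\le C/\epsilon$. By telescoping and Lemma \ref{Lh},
\[\sum_{j\in\mathcal J}\big(\vt(E^+(j))-\vt(E^-(j))\big)\le l\max_{\mathcal J}\big(\pi-\vt(E^-)\big)\le C .\]

Suppose instead that $\epsilon J\le C$. Then $\frac1\pi\sum\vt(E(j))=\#\mathcal J+O(1)$, and comparison with the constant $-C/J$ shows that the index is at least $\#\mathcal J-C$. The Dirichlet index is at most $\#\mathcal J$, because for $\kappa=0$ the index on $(-\infty,T_j)$ is $j$ for every $j$.
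\end{proof}

\subsection{Monotonicity of $\CC$}
\begin{proposition}\label{PC}
$\CC'(p)>0$ for every $p>1$.
\end{proposition}
\begin{proof}
In the variable $\phi$, \eqref{hill} is a first order system whose coefficients are integrable and analytic in $b$. Since $\partial_E\Delta<0$ on the closed band, $\mu$ is a smooth function of $(\vt,b)$. Fix $\vt\in(0,\pi)$. Let $f$ be the Bloch function, $\varrho=|f|^2$, and $\int_0^L\varrho\,ds=1$. Then $\varrho$ is even about $0$ and $L/2$, $f'(0)=\mathrm iZf(0)$, and $dE/d\vt=2Z\varrho(0)$.

\emph{Step 1: $\varrho\ge\varrho(0)$.} Write $f'/f=Y+\mathrm i\tilde Y$. Then $Y(0)=Y(L/2)=0$, and the Riccati equation gives $(\varrho Y')'=-\varrho(q'+4\tilde Y^2Y)$. If $\tilde Y=0$, or if $Y\ge0$ on $[0,L/2]$, then $\varrho Y'$ is strictly decreasing there. In that case $Y>0$ in $(0,L/2)$ and $Y'(0)>0>Y'(L/2)$. So the set of $E\in[E_0,E_1)$ for which $Y\ge0$ contains $E_0$ and is open and closed. Since $\varrho'=2Y\varrho$, the claim follows.

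\emph{Step 2: a lower bound for $\partial_b(\gamma\mu)$.} Let $Q=S^b\tan\phi$, so that $Q'=Q^2+q$. Let $X=|f'+Qf|^2-\mu^2\varrho$. Differentiating in $b$ the form
\[\int_0^\pi\big(S^b|f_\phi|^2-(1+b)S^b|f|^2+\mu^2S^{-b}|f|^2\big)d\phi\]
and integrating by parts, we find $\partial_b\mu^2=\int_0^L|\log S|\,X\,ds$. On $(0,L/2)$ one has $X'=2Q(X+2\mu^2\varrho)$. By Step 1 and symmetry,
\[X\ge\varrho(0)\big((Z^2+\mu^2)\sec^2\phi-2\mu^2\big).\]
Now $\int|\log S|ds=\partial_bL$. Differentiating $\int_0^\pi(S^{-b}-1)\sec^2\phi\,d\phi=bL$ gives $\int|\log S|\sec^2\phi\,ds=L+b\,\partial_bL$. Moreover $\partial_bL/L=\beta+\frac1{a(1+a)}$, where $\beta=\partial_b\gamma/\gamma>0$. Using also $1\ge L\varrho(0)$, we obtain
\[\frac{2\mu}\gamma\,\partial_b(\gamma\mu)=2\beta\mu^2+\partial_b\mu^2>\frac{L\varrho(0)}{a(1+a)}\big((1+a^2)Z^2-(1-a^2)\mu^2\big).\]

\emph{Step 3: integration over the band.} By \eqref{C2} and $\varrho(0)\,d\vt=dE/(2Z)$, it suffices to prove
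\begin{equation}\label{goal}
\int_{E_0}^{E_1}\Big((1+a^2)\frac Z\mu-(1-a^2)\frac\mu Z\Big)dE\ge0 .
\end{equation}
On $(-\infty,0]$ the function $m_o$ is an infimum of affine functions of $E$, hence concave, and $m_o(0)=0$. So $m_o(E)/\mu^2\ge m_o(E_0)/\mu_0^2$ on the band. From $Z=m_o\tan\frac\vt2$ and \eqref{disc} we get
\[\frac Z\mu\ge\tau\sqrt{\frac\sigma{1-\sigma}},\qquad\tau:=\frac{m_o(E_0)}{\mu_0}.\]
By the symmetry $\sigma\mapsto1-\sigma$, \eqref{goal} holds if $\frac{1-\tau^2}{1+\tau^2}\le a^2$.

\emph{Step 4: the estimate of $\tau$.} For $\mu>0$ let now $f$ be the solution with $E=-\mu^2$ that is odd about $L/2$, and let $y=-(f'+Qf)/(\mu f)$. On $[0,L/2)$,
\[y'=2Qy-\mu(1-y^2),\qquad y(0)=m_o/\mu,\qquad y\sim\tfrac\mu3\cos\phi\ \text{ at }L/2 .\]
Hence $0<y<1$, and $y$ increases with $\mu$. Take $\mu=(2/3)^{b/2}<1$; then $\tau\ge y(0)$ by Lemma \ref{Lh}. The function $r=\frac{1-y}{1+y}$ satisfies $r'=2\mu r-Q(1-r^2)$ and $r(L/2)=1$.

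We claim that $1-r^2-\frac43\cos\phi<0$ on $[0,L/2)$. This holds near $L/2$. At a last zero we would have $S^4\ge1-\frac43\cos\phi=r^2$, so the derivative there would be
\[-4\mu r^2+\tfrac43S^{1+b}(1+2r)\ge4(1-\mu)r^2>0,\]
which is impossible. Put $n=2/a$. Using the claim and $s\ge\phi^a/a$,
\[r(0)\le e^{-\mu L}+\frac43\int_0^{\pi/2}\!\sin\phi\,e^{-2\mu s}d\phi\le\frac43\int_0^\infty\!\phi\,e^{-n\mu\phi^a}d\phi=\frac23\,\frac{\Gamma(n+1)}{(n\mu)^n}.\]
Here the part $\phi>\pi/2$ of the last integral contributes at least $\frac\pi3e^{-\mu L}$. Since $\mu^{-n}=(3/2)^{n/2-1}$ and $n>2$, Stirling's inequality gives
\[n^2r(0)\le\tfrac49\sqrt{2\pi}\,e^{1/24}\max_{n>0}n^{5/2}e^{-0.79n}<2 .\]
Therefore $\frac{1-\tau^2}{1+\tau^2}\le\frac{2r(0)}{1+r(0)^2}\le a^2$.
\end{proof}

\section{Behavior of the eigenvalues as $p\to+\infty$}

Here we prove Theorem \ref{T3}. We always take $a$ below an absolute constant and use the notation of Lemma \ref{Lb}.

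\subsection{Preliminary estimates}
For $j\ge1$ we call $\{|x|\le x_0\}\subset I_j$ the \emph{core}. The two remaining intervals are the \emph{necks}, and $\mathcal N_j$ is their union. Each neck has length at least $c/(ah_j)$. By Lemmas \ref{LN} and \ref{Lb} we can fix $x_0\ge2$ so that $\cos^2\phi\ge\frac12$ and $\xi'\ge1$ on $\mathcal N_j$, and so that the first Dirichlet eigenvalue of $-\partial_t^2-V$ on the core is less than $-1$. Superscripts $\pm$ denote values at $x=\pm x_0$. Set $G=\chi^2+|K|\psi^2$.

\begin{lemma}\label{Lc}
Let $j\ge1$, $h=h_j$ and $|K|\le h^2$. For either choice of sign,
\begin{gather}
|\psi^\mp|\le C(|\psi^\pm|+|\chi^\pm|/h),\qquad|\chi^\mp|\le C(|\chi^\pm|+|K\psi^\pm|/h),\label{c1}\\
|(\psi\chi)^+-(\psi\chi)^-|+|K|\int_{\rm core}\psi^2\,dt\le CG^\pm/h,\label{c2}\\
\Big|\int_{I_j}\mathcal D-\int_{\mathcal N_j}\xi'\big(\chi^2-2\cos^2\phi\,\psi\chi-K\psi^2\big)\Big|\le C\big(G+|\psi\chi|\big)^\pm/h .\label{c3}
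\end{gather}
\end{lemma}
\begin{proof}
Normalize $z$ by $|z^+|=1$. On the core $\Omega/h$, $S$ and $\phi_x$ are $\asymp1$. So, by \eqref{polar}, the functions $z$, $\xi'$, $\cos\phi/z$ and $(x-x(s_j))/z$ are bounded in $C^2$ as functions of $x$. The equation and \eqref{dirac} give, on the core,
\[\|\psi\|_{C^1}\le C(|\psi^\pm|+|\chi^\pm|/h),\qquad\|z\chi\|_{C^2}\le C(|\chi^\pm|+|K\psi^\pm|/h).\]
This proves \eqref{c1}. The functions $\psi\chi$ and $\xi'\omega\tan\phi\,\psi^2$ have at most a simple pole at $s_j$, and the second one vanishes at $T_j$ and $T_{j+1}$. So \eqref{dirac} and \eqref{D2} can be integrated across $s_j$ as Hadamard finite parts. The finite parts of $\int\chi^2dx$ and $\int\xi'\chi^2dx$ over the core are $O(\|z\chi\|_{C^2}^2)$, and the other terms are regular. Since $dt=dx/h$, \eqref{c2} and \eqref{c3} follow.
\end{proof}

\subsection{The eigenvalues $\kappa_1,\dots,\kappa_{m-1}$}
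Let $\psi$ solve \eqref{SL} with $\kappa\ge3$ and $\int\psi^2=1$. Put $\pi_j=\int_{I_j}\psi^2$ for $0\le j<m$, $\pi_j=0$ otherwise, and $\Pi_j=\pi_{j-1}+\pi_j+\pi_{j+1}$. For a constant $\Lambda\ge3$ let
\[\mathcal A=\{j<m:\ \kappa/2\le h_j\le\Lambda\kappa\}=\{j_1,\dots,j_2\}.\]
This set is not empty, because $\kappa^2<2h_{m-1}^2$ and $h_{j+1}\le6h_j$. Also $j_1\ge1$.

\begin{proposition}\label{Pd}
For a suitable absolute $\Lambda$,
\[\sum_{\mathcal A}\pi_j=1+O(a),\quad\sum_{\mathcal A}\pi_j|k_j-\kappa|=O(a\kappa),\quad\partial_b\kappa^2=\sum_{\mathcal A}\pi_jk_jd_j+O(a\kappa^2).\]
\end{proposition}
\begin{proof}
\emph{Step 1: the zones $j>j_2$.} On a neck we have $|G'|\le2(|P|+\kappa)G$, $|P|\le1+\Omega$ and $\int\Omega\,dt\le C$. So $G$ varies by a bounded factor on subintervals of length $\Lambda/h_j\le1/\kappa$. Hence $\sup_{\mathcal N_j}G\le\frac{Ch_j}\Lambda\int_{\mathcal N_j}G$, with $C$ independent of $\Lambda$. By \eqref{dirac} and \eqref{c2} we can fix $\Lambda$ so that
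\[\big[\psi\chi\big]_{T_j}^{T_{j+1}}\ge\tfrac12\int_{\mathcal N_j}G .\]
By Lemma \ref{Lc} and \eqref{prof}, $\kappa^2\pi_j+|\int_{I_j}\mathcal D|\le Ca^{-2}\int_{\mathcal N_j}G$. Since $\psi(T_m)=0$, summing gives
\begin{equation}\label{outer}
\sum_{j_2<j<m}\Big(\kappa^2\pi_j+\Big|\int_{I_j}\mathcal D\Big|\Big)\le Ca^{-2}|\psi\chi|(T_{j_2+1}).
\end{equation}

\emph{Step 2: decay.} In the zones $j<j_1$ we have $V\le\kappa^2/2$. In the zones $j_1\le j\le j_2+1$ we have $h_j\asymp\kappa$, and $V\le\kappa^2/2$ for $|x|\ge C$. For bounded $|x|$ the equation gives $\psi'^2+\kappa^2\psi^2\le C\kappa^3\pi_j$. The maximum principle on the intervals where $V\le\kappa^2/2$ then yields
\begin{equation}\label{decay}
\psi'^2+\kappa^2\psi^2\le C\kappa^3\begin{cases}\Pi_j\,e^{-c|x|}&\text{in }I_j,\ j\in\mathcal A,\\ e^{-c/a}\,e^{-c\kappa(T_{j_1}-t)}&\text{for }t\le T_{j_1}.\end{cases}
\end{equation}
So \eqref{outer} is $O(a\kappa^2)$. For $j\le j_2$, \eqref{D1} gives $|\mathcal D|\le C(1+|N|)(\psi'^2+\kappa^2\psi^2)$. For $j<j_1$ we have $\kappa|I_j|\ge c/a$ and $\kappa/h_j\le C(j_1-j)$. By \eqref{prof} and \eqref{decay}, these zones also contribute $O(a\kappa^2)$ to $\int\mathcal D$ and $O(a)$ to $\int\psi^2$.

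\emph{Step 3: the zones $j\in\mathcal A$.} Multiply $\psi$ by a cut-off at $|x|\asymp1/a$ and write the product as $A_j\sech x+r_j$, with $r_j\perp\sech$ in $L^2(dx)$. The operator $-\partial_x^2-2\sech^2x$ has ground state $\sech x$, with eigenvalue $-1$, and is nonnegative on its orthogonal complement. Since $\kappa/h_j\ge1/\Lambda$, \eqref{prof} and \eqref{decay} give
\[\|r_j\|_{H^1(dx)}+|A_j|\,|\kappa^2/h_j^2-1|\le Ca(\kappa\Pi_j)^{1/2}.\]
Thus $\pi_j=2A_j^2/k_j+O(a\Pi_j)$ and $\pi_j|k_j-\kappa|\le Ca\kappa\Pi_j$.

Insert this decomposition, \eqref{N}, \eqref{prof} and \eqref{prof2} into \eqref{D1}. The polynomial weights and the region $|x|\ge c/a$ are controlled by \eqref{decay}. We obtain
\[\int_{I_j}\mathcal D=A_j^2D_j+O(a\kappa^2\Pi_j),\]
where, with $k=k_j$,
\[D_j=\int_{-1}^1\Big(k(1-y^2)+RN_j\,\frac{(1-y^2)(3k^2+2ky-1)}{k(k+y)^2}\Big)dy .\]
The fraction is the derivative of the smooth function
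\[\Phi=-\frac{(k^2-1)^2y+k^3(1-y^2)^2}{k^2(1+ky)(k+y)},\]
while $(RN_j)_y=R(\log S_j)_y=-\frac{(1+ky)(k+y)}{1-y^2}$. So $k(1-y^2)-\Phi\,(RN_j)_y$ is odd. Also $\Phi R=-(k^2-1)^2/k^2$ at $y=\pm1$. Integrating by parts over symmetric intervals,
\[D_j=\frac{(k^2-1)^2}{k^2}\lim_{y\to1}\big(N_j(-y)-N_j(y)\big)=2d_j .\]
Summing over $j$ and using $\sum\Pi_j\le3$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for $i\ge1$]
By Proposition \ref{Pd}, $|\partial_b\log\kappa_i|\le C$ as long as $\kappa_i\ge3$. Since $\kappa_i\to k_i>5$ as $b\to1$, a continuity argument gives $\kappa_i=k_i(1+O(a))\ge3$ for all $a$ below an absolute constant. Hence $\sum_{\mathcal A}\pi_j|k_j-k_i|=O(ak_i)$. By Lemma \ref{Ld}, $|k_jd_j-k_id_i|\le Ck_i|k_j-k_i|$ for $j\in\mathcal A$. So $\partial_b\kappa_i^2=k_id_i(1+O(a))$, and we conclude by $db/dp=2/(p+1)^2$.
\end{proof}

\subsection{The eigenvalue $\kappa_0$}
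\begin{proof}[Proof of Theorem \ref{T3} for $i=0$]
Cutting off $\sech x$ in each zone gives $m$ test functions with disjoint supports and Rayleigh quotients at most $-1+Ca$. Hence $-Ca\le K<0$ for $\kappa=\kappa_0$.

The eigenfunction $\psi$ has $m-1$ interior zeros. By the choice of $x_0$ there is one in each core, and the same is true of $z$. So we may assume that $\zeta=\psi/z>0$ outside the cores. The Pr\"ufer angle of $\psi$ minus that of $z$ lies in $(0,\pi)$ at $-\infty$ and at $T_m$. By Sturm comparison it can cross multiples of $\pi$ only upwards, so it stays in $(0,\pi)$. Thus the Wronskian $z\chi$ is negative everywhere. Outside the cores it follows that $\psi\chi<0$, that $\zeta$ decreases and, by \eqref{dirac}, that $|z\chi|$ increases.

In $I_0$ the function $S$ decreases, so $N<0$ and $\xi'>0$. Then \eqref{D2} gives $\int_{I_0}\mathcal D>0$.

Let $j\ge1$. The function $\mathcal E=e^{-2t}H$ satisfies $\mathcal E'=-z^2$, and $\mathcal E\le z^2\le2\mathcal E$ on the necks. So $\psi^2\ge\frac12(\psi^-)^2$ on the left neck and $\chi^2\ge\frac12(\chi^+)^2$ on the right one. On the right neck $(1/\mathcal E)'\ge z^{-2}$, so integrating $\zeta'=z\chi/z^2$ gives $\zeta^+\le\zeta+2|z\chi|/z^2$. Multiplying by $|z\chi|$ we get $|\psi\chi|^+\le|\psi\chi|+2\chi^2$. Therefore the integral over $\mathcal N_j$ in \eqref{c3} is at least
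\[\frac c{ah_j}\Big((\chi^+)^2+|\psi\chi|^++|K|(\psi^-)^2\Big).\]
Since $|K|\le Ca$, \eqref{c1} gives $|\psi^+|\le C(|\psi^-|+|\chi^+|)$. So for small $a$ this quantity exceeds the error in \eqref{c3}, and $\int_{I_j}\mathcal D>0$. Proposition \ref{Pvar} now gives $\kappa_0'>0$.
\end{proof}

\section{The proof of Theorem \ref{T1}}

Integrate Proposition \ref{Pcount} over $\kappa\in(0,Cm)$. By \eqref{C2},
\begin{equation}\label{sum}
\sum_{i=0}^{m-1}\kappa_i=\sum_{j=1}^m2j\,\CC(p)+O(m)=\CC(p)\,m^2+O(m).
\end{equation}
By \eqref{morse}, $|\mor(u_p)-(2+\alpha)\sum\kappa_i|\le m$, and \eqref{law} follows. The monotonicity of $\CC$ is Proposition \ref{PC}.

As $p\to1$ we have $\gamma,L\to\pi$ and $q\to1$ in $L^1$. So $\mu^2\to1-\vt^2/\pi^2$, and \eqref{C2} gives $\CC\to\pi^2/8$. Finally take $\alpha=0$ and let $p\to\infty$ in \eqref{law}. By \cite{ADI} we get $|4m^2-m-2-2\,\CC(+\infty)m^2|\le Cm$ for all $m$, so $\CC(+\infty)=2$. \qed

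\section{The proof of Theorem \ref{T2}}

By Theorem \ref{T3}, each $\kappa_i$ increases strictly to $k_i$ on $[p_0,\infty)$. The ceiling function is left continuous, so \eqref{morse} gives (i). Integrating $\kappa_i'$ from $p$ to $\infty$, and enlarging $p_0$ if necessary,
\begin{equation}\label{two}
\kappa_0>1-\frac Cp,\qquad k_i-\frac{d_i}{p-C}<\kappa_i(p)<k_i-\frac{d_i}{p+C}\quad(i\ge1).
\end{equation}
This gives (ii).

For $p\ge p_0$, the equality $\mor(u_p)=\mathsf M(m,\alpha)$ holds if and only if $\kappa_i(p)>k_i-\delta_i$ for all $i$. Let $p^*=\max_{1\le i\le m-1}d_i/\delta_i$, which tends to infinity with $m$ by Lemma \ref{Ld}. For $m\ge m_0(\alpha)$, monotonicity and \eqref{two} show that these conditions define a half-line $(\bar p,\infty)$ with $|\bar p-p^*|\le C$. For $p\le p_0$ and $m$ large, Theorem \ref{T1} and $\CC(p_0)<2$ give
\[\mor(u_p)\le(2+\alpha)\big(\CC(p_0)m^2+Cm\big)<(2+\alpha)(2m^2-Cm)\le\mathsf M(m,\alpha).\]
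If $\alpha=0$, then $\delta_i=k_i-4i-1$ for $i\ge1$, and Lemma \ref{Ld} gives $d_i/\delta_i=4i/\delta+O(1)$. This proves (iii). \qed

\section{Further results}

\subsection{Symmetric Morse index}
Among functions invariant under the rotation by $2\pi/n$, only the angular modes divisible by $n$ contribute to \eqref{morse}. By \eqref{sum}, the index in that class is $\frac{2+\alpha}n\,\CC(p)m^2+O((2+\alpha)m)$, for every $p>1$.

\subsection{Degenerate exponents}
The solution $u_p$ is degenerate exactly when $\frac{2+\alpha}2\kappa_i(p)$ is an integer for some $i$ \cite{AG1}. By \eqref{sum} and continuity, any interval $(p_1,p_2)\subset(1,\infty)$ contains at least
\[\tfrac{2+\alpha}2\big((\CC(p_2)-\CC(p_1))\,m^2-Cm\big)\]
degenerate exponents, each counted once for every such $i$. Since $\CC'>0$, these exponents become dense in $(1,\infty)$ as $m\to\infty$.

On $[p_0,\infty)$ every crossing is transversal. For $i\ge1$, \eqref{two} shows that a solution $p\ge p_0$ of $\frac{2+\alpha}2\kappa_i(p)=n$ lies within $C$ of $d_i/(k_i-\frac{2n}{2+\alpha})$. Bifurcation from the radial solutions with $\alpha=0$ and $m=2,3$ is studied numerically in \cite{FPP}. We expect that $\kappa_i'>0$ on all of $(1,\infty)$, but we have not proved it.

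\end{document}
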